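\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\RM}{\textnormal{\textsc{Robust-Matching}}}
\newcommand{\SW}{\textnormal{\textsc{Switch}}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Ball}{Ball}

\title{\textbf{Deterministic Online Metric Matching with Unknown i.i.d.\ Arrivals and an Optimal Tail Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

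\begin{abstract}
We consider online metric matching when the $n$ requests are independent samples from a distribution that the algorithm does not know. The existing constant-competitive algorithms for this model are randomized, and they compare only the expected online cost with the expected optimum. We give a deterministic algorithm that is $O(1)$-competitive on every metric space and also competes with the optimum of the realized requests. The expectation of its ratio to that optimum is $O(1)$, and with probability $1-p$ the ratio is
\[
 O\Bigl(\min\Bigl\{n,\ \frac{\log(1/p)}{\log\log(1/p)}\Bigr\}\Bigr).
\]
This bound is optimal for all $n$ and all $p\le1/100$, even among randomized algorithms that know the distribution. If the requests are sampled without replacement from an arbitrary population of size $N\ge n$, the same algorithm attains the optimal competitive ratio $\Theta(1+\log\frac{N}{N-n+1})$.
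\end{abstract}

\section{Introduction}
An instance of online metric matching consists of $n$ servers at known points of a metric space and $n$ requests that are revealed one at a time. An algorithm must commit each request to a free server before seeing the next one, and it pays the distance between the two. We write $\ALG$ for its total cost and $\OPT$ for the cost of the best perfect matching in hindsight.

The best deterministic competitive ratio against an adversary is $2n-1$ \cite{KP93,KMV94}. When an adversarial multiset of requests arrives in random order, the best ratio is $\Theta(\log n)$ \cite{Rag16}.

Independent, identically distributed requests are easier. For a known distribution, \cite{GGPW19} obtain the ratio $O((\log\log\log n)^2)$, and the main theorem of \cite{Har26} gives the same bound for an unknown distribution. The bound for unknown distributions has since been lowered to a constant \cite{FMV26,FK26}, then to $45$ \cite{BGJ26}, and then to $9$ \cite{YY26b}.

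These results for unknown distributions use randomized algorithms and bound $\E[\ALG]/\E[\OPT]$. As noted in \cite[Section~2.1]{Har26}, such a bound does not control $\ALG/\OPT$. The distinction matters for the algorithms in question. Both the algorithm of \cite{Har26} and the algorithm analyzed in \cite{FMV26,BGJ26,YY26b} send the first request to a uniformly random server. With two servers at different points and requests uniform on those points, they have $\ALG>0=\OPT$ with probability $1/4$.

This leaves two questions. Does a constant ratio for unknown distributions require randomization? And how well can an algorithm compete with the optimum of the requests that actually arrive?

\subsection{Our result}
One algorithm answers both questions.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a deterministic online algorithm with the following properties. For every metric space, every placement of $n$ servers, and every unknown distribution $D$ from which the requests are drawn i.i.d.,
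\begin{align}
 \E[\ALG]&\le C\,\E[\OPT],\label{eq:main-mean}\\
 \Prob(\ALG>C\lambda\,\OPT)&\le\lambda^{-\lambda}\qquad\text{for all }\lambda\ge1.\label{eq:main-tail}
\end{align}
Moreover, $\ALG\le Cn\,\OPT$ on every request sequence.
\end{theorem}

Integrating \eqref{eq:main-tail} gives $\E[\ALG/\OPT]=O(1)$, where $0/0$ is read as $1$. Neither randomization nor knowledge of $D$ can improve the order of the tail.

\begin{theorem}\label{thm:lower}
For all integers $1\le m\le n$, there are a tree metric, a placement of $n$ servers, and a distribution $D$ such that every randomized online algorithm that knows $D$ satisfies
\[
 \Prob(\ALG\ge m\,\OPT>0)\ge(6m)^{-m}.
\]
\end{theorem}

Hence, for every $n$ and $0<p\le1/100$, the best ratio that can be guaranteed with probability $1-p$ is
\[
 \Theta\Bigl(\min\Bigl\{n,\ \frac{\log(1/p)}{\log\log(1/p)}\Bigr\}\Bigr).
\]
The algorithm is also optimal, up to a constant factor, throughout a family of models that joins random order to unknown i.i.d.\ arrivals; see Theorem~\ref{thm:population}.

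Our constant $C$ is large, and we do not determine the best constant in \eqref{eq:main-mean}. If randomization is allowed, Proposition~\ref{prop:combine} and \cite[Theorem~3]{YY26b} give the constant $9+\varepsilon$ in \eqref{eq:main-mean}. The other two guarantees then hold with $C$ depending on $\varepsilon$. Table~\ref{tab:results} compares the results.

\begin{table}[ht]
\centering
\caption{Guarantees for unknown i.i.d.\ arrivals on general metrics.}\label{tab:results}
\begin{tabular}{@{}llcc@{}}
\toprule
Source & Algorithm & $\E[\ALG]/\E[\OPT]$ & $\E[\ALG/\OPT]$\\
\midrule
\cite{Rag16} & deterministic & $O(\log n)$ & $O(\log n)$\\
\cite{Har26} & randomized & $O((\log\log\log n)^2)$ & unbounded\\
\cite{FMV26,FK26,BGJ26} & randomized & $O(1)$ & unbounded\\
\cite{YY26b} & randomized & $9$ & unbounded\\
Theorem~\ref{thm:main} & deterministic & $O(1)$ & $O(1)$\\
Proposition~\ref{prop:combine} & randomized & $9+\varepsilon$ & $O_\varepsilon(1)$\\
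\bottomrule
\end{tabular}
\end{table}

\subsection{Algorithm overview}
The algorithm maintains a \emph{forecast} of the final request multiset. It consists of the requests seen so far and one virtual server for each request still to come. The matching cost is at most the total distance that the forecast moves. We generate three sequences of forecasts and switch between them by doubling. Each sequence runs the algorithm of \cite{Rag16} on virtual servers that are reset from time to time.

The \emph{cautious} forecast uses the servers left over by an optimal matching of the past requests. Its expected cost is $O(\OPT)$ each time the number of remaining requests halves, even after conditioning on the request multiset.

The \emph{full replay} uses copies of the last $k$ requests as virtual servers when $k$ requests remain. Its expected cost per halving decreases geometrically, which yields \eqref{eq:main-mean}. Except with probability $O(e^{-u})$, its remaining cost falls below any positive realized optimum after $O(u)$ halvings.

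For the optimal tail, we must pass through those $O(u)$ halvings at cost only $O(u/\log u)\,\OPT$. This is the task of the \emph{partial replay}, which copies slightly more past requests than it needs for a stretch of many halvings. Theorem~\ref{thm:structure} shows that if $\OPT$ is small with probability at least $e^{-u}$, then $D$ is concentrated on $O(u^{1/6})$ tiny clusters. The surplus copies then absorb the sampling noise, except during the few stretches in which some cluster is running out of requests.

\subsection{Related work}
\paragraph{Adversarial and random-order arrivals.}
Randomization gives the ratio $O(\log^2n)$ against an oblivious adversary \cite{BBGN14}, improving on \cite{MNP06}. The deterministic algorithm of \cite{Rag16} has optimal order in both the adversarial and the random-order model. Section~\ref{sec:rm} restates a limiting case of that algorithm and its analysis.

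\paragraph{I.i.d.\ arrivals.}
Virtual servers sampled from a known distribution are used in \cite{YY26a}. The constant ratios in \cite{FMV26,BGJ26,YY26b} come from showing that the expected matching cost of a sample grows quickly enough with its size. For i.i.d.\ points, Lemma~\ref{lem:growth} follows with a better constant from \cite[Theorem~1]{YY26b}. We need it for exchangeable points, and prove it by a grouping argument close to that of \cite{FMV26}. Tours obtained from spanning trees also appear in \cite{FMV26}. The expected ratio is studied as a benchmark for stochastic online Steiner tree in \cite{GGLS08}.

\paragraph{Predictions and switching.}
Following predicted configurations in online matching, and switching between algorithms, are studied in \cite{ACEPS23}. Lemmas~\ref{lem:follow} and~\ref{lem:switch} are versions of these standard techniques; the second is a special case of width-two layered graph traversal \cite{PY91}. Proposition~\ref{prop:combine} uses the random geometric thresholds of \cite{KRT96}.

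\section{Preliminaries}
\subsection{The model and benchmark}\label{sec:model}
Let $(X,d)$ be the metric space and $S$ the multiset of server positions. The requests are $r_1,\dots,r_n$. We write $R_t$ for the multiset of the first $t$ requests and put $R=R_n$. The letter $C$ denotes an absolute constant whose value may change from line to line.

A random sequence is \emph{exchangeable} if its order is uniformly random conditional on its multiset. Both i.i.d.\ samples and samples without replacement have this property.

\paragraph{Reduction to finite metric spaces.}
As in \cite{MNP06,Har26}, replace each request by a nearest server position, with ties broken by a fixed rule. Serve the original request by the server chosen for its replacement. The replacements move the requests by at most $\OPT$ in total. Thus the costs $\ALG'$ and $\OPT'$ of the new instance satisfy
\[
 \OPT'\le2\,\OPT,\qquad \ALG\le\ALG'+\OPT
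\]
on every realization. The replacement preserves i.i.d.\ sampling and sampling without replacement. For Theorems~\ref{thm:main} and~\ref{thm:population} we may therefore prove the upper bounds when $X$ is the finite set of server positions. We assume $|X|\ge2$ and let $\Delta$ be the smallest positive distance in $X$.

\subsection{Matching costs}
We identify a multiset with a sum of point masses $\delta_x$, so that $A+B$ is multiset union. For $|A|\le|B|$, let $W(A,B)$ be the minimum cost of matching all elements of $A$ to distinct elements of $B$. Thus $\OPT=W(R,S)$, and $W(A,B)=0$ if $A\subseteq B$. Composing matchings and taking their unions give
\begin{equation}\label{eq:triangle}
\begin{aligned}
 W(A,B)&\le W(A,A')+W(A',B),\\
 W(A+A',B+B')&\le W(A,B)+W(A',B'),
\end{aligned}
\end{equation}
whenever the terms are defined. For a signed measure $\mu$ of total mass zero, set
\[
 \|\mu\|=\max\Bigl\{\sum_{x}h(x)\mu(x): h\text{ is $1$-Lipschitz}\Bigr\}.
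\]
By Kantorovich--Rubinstein duality, $W(A,B)=\|A-B\|$ when $|A|=|B|$. These facts also hold for pseudometrics, in which case $\|\cdot\|$ is a seminorm.

We write $W^\eta$ for the matching cost in the truncated metric $\min\{d,\eta\}$. It satisfies
\begin{equation}\label{eq:truncate}
 \min\{\eta,W(A,B)\}\le W^\eta(A,B)\le W(A,B).
\end{equation}

\subsection{Two probabilistic inequalities}
\begin{proposition}[{\cite{Kle70}; see \cite[\S4]{Bol86} for normed spaces}]\label{prop:kleitman}
Let $y_1,\dots,y_m$ be vectors of norm greater than $r$ in a normed space. For independent uniform signs, the probability that $\sum_i\pm y_i$ lies in a given closed ball of radius $r$ is at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}$.
\end{proposition}

\begin{proposition}[\cite{Fre75}]\label{prop:freedman}
Let $Z$ be the last term of a martingale that starts at $\E Z$. Suppose that the increments have absolute value at most $b$ and that their conditional variances sum to at most $v$. Then $\Prob(Z\le\E Z-y)\le\exp(-y^2/(2v+2by))$ for $y>0$.
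\end{proposition}

\section{The Robust-Matching algorithm}\label{sec:rm}
We use the algorithm of \cite{Rag16} in the limit where its parameter tends to infinity.

\subsection{Definition of \RM}
The input is a multiset $V$ of servers and a sequence of requests $q_1,q_2,\dots$. Before request $i$, the algorithm holds an auxiliary matching $\mathcal M_{i-1}$ between $q_1,\dots,q_{i-1}$ and the used servers.

An augmenting path from a new request at $x$ alternates between edges outside and inside $\mathcal M_{i-1}$ and ends at a free server. Let $h_i(x)$ be the minimum, over such paths, of the total length of the edges outside $\mathcal M_{i-1}$. The algorithm takes a minimizing path for $q_i$, assigns $q_i$ to the server at its end, and augments along it to obtain $\mathcal M_i$. Ties are broken by a fixed rule that depends only on $V,q_1,\dots,q_i$. We call $h_i(q_i)$ the \emph{charge} of request $i$.

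\subsection{Cost bounds}
\begin{lemma}\label{lem:rm}
The cost of any initial segment of assignments is at most twice the sum of its charges. If $Q=\{q_1,\dots,q_T\}$ with $T\le|V|$, then
\begin{equation}\label{eq:rm}
 \sum_{a=i}^T h_i(q_a)\le W(Q,V)\qquad(1\le i\le T).
\end{equation}
In particular, each charge is at most $W(Q,V)$. If $q_i$ is uniform among $q_i,\dots,q_T$ given $V$, $Q$, and the past, then the conditional mean of its charge is at most $W(Q,V)/(T-i+1)$.
\end{lemma}
\begin{proof}
Let $c_i$ be the cost of $\mathcal M_i$. The edges of $\mathcal M_{i-1}$ on the chosen path have total length $h_i(q_i)-(c_i-c_{i-1})$. By the triangle inequality, assignment $i$ costs at most $2h_i(q_i)-(c_i-c_{i-1})$. Summing proves the first claim.

Take the symmetric difference of $\mathcal M_{i-1}$ and an optimal matching of $Q$ into $V$. It contains disjoint augmenting paths from $q_i,\dots,q_T$. Their edges outside $\mathcal M_{i-1}$ belong to the optimal matching, which proves \eqref{eq:rm}. The remaining claims hold because $h_i$ is nonnegative and is determined before $q_i$ arrives.
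\end{proof}

\section{Comparing matching costs of random samples}\label{sec:samples}
This section concerns offline costs only. For an exchangeable sequence $x_1,\dots,x_{2m}$, define
\[
 M_k=\E\,W(\{x_1,\dots,x_k\},\{x_{k+1},\dots,x_{2k}\})\qquad(0\le k\le m).
\]
The following lemma is proved in Appendix~\ref{app:growth}.

\begin{lemma}\label{lem:growth}
In every finite pseudometric space, $M_k\le80\sqrt{k/m}\,M_m$ for $1\le k\le m$.
\end{lemma}

In the rest of the section, all samples are i.i.d.\ from $D$. We make no assumption on $\E[\OPT]$. We assume only that, for some $u\ge1$,
\begin{equation}\label{eq:hyp}
 \Prob(\OPT\le1)\ge e^{-u}.
\end{equation}
If $R'$ is an independent copy of $R$, the triangle inequality through $S$ then gives
\begin{equation}\label{eq:hyp2}
 \Prob(W(R,R')\le2)\ge e^{-2u}.
\end{equation}

We begin with samples of equal size. Let $\overline M_k$ denote $M_k$ in the metric $\min\{d,1\}$.

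\begin{lemma}\label{lem:balanced}
Under \eqref{eq:hyp}, $\overline M_k\le Ce^{6u}\sqrt{k/n}$ for $k\le n$.
\end{lemma}
\begin{proof}
Use the norm associated with $\min\{d,1\}$. The vectors $\delta_{r_i}-\delta_{r'_i}$, $i\le n$, are i.i.d.\ and symmetric, and they have norm at most $1$. Cut this sequence into consecutive blocks, closing a block as soon as the norm of its sum exceeds $2$. If $J$ blocks are closed, then $\|R-R'\|\le3J+2$.

Negating all vectors in a closed block changes neither the block boundaries nor the probability of the sequence. Condition on the sequence up to such negations. Proposition~\ref{prop:kleitman} gives $\Prob(\|R-R'\|\le2\mid J=j)\le j^{-1/2}$ for $j\ge1$. With $a=\lceil4e^{4u}\rceil$, inequality \eqref{eq:hyp2} therefore implies
\[
 \Prob(J<a)\ge e^{-2u}-a^{-1/2}\ge e^{-2u}/2.
\]
Blocks close at stopping times, after which at most $n$ fresh vectors remain. Hence $\Prob(J\ge ja)\le\Prob(J\ge a)^j$, and $\E J\le a/\Prob(J<a)\le10e^{6u}$. Thus $\overline M_n\le32e^{6u}$, and Lemma~\ref{lem:growth} completes the proof.
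\end{proof}

Nearest-neighbor distances admit a bound with much weaker dependence on $u$. Fix $0<\eta\le1/u$, and for independent samples $x,x_1,\dots,x_k$ put
\[
 g_k=k\,\E\min\{\eta,d(x,\{x_1,\dots,x_k\})\}.
\]
In a matching, each point pays at least its distance to the other sample. Therefore $g_k\le\overline M_k$.

\begin{lemma}\label{lem:neighbor}
Under \eqref{eq:hyp}, $g_k\le C(u\eta+\sqrt{k/n})$ for $k\le n$.
\end{lemma}
\begin{proof}
For a fixed nonempty $T\subseteq X$, define
\[
 f(x)=\min\{\eta,d(x,T)\},\qquad d_T(x,y)=\min\{d(x,y),f(x)+f(y)\}.
\]
Since $f$ is nonnegative and $1$-Lipschitz, $d_T$ is a pseudometric. Write $\bar f=\E_{x\sim D}f(x)$, and let $M_j^T$ denote $M_j$ for $d_T$.

Let $Z$ be the matching cost between $R$ and $R'$ under $d_T$, and reveal the $2n$ points one by one. Replacing a point $x$ by $x'$ changes $Z$ by at most $f(x)+f(x')$. The Doob martingale increment on revealing $x$ is thus at most $f(x)+\bar f\le2\eta$ in absolute value, and its conditional variance is at most $4\eta\bar f$. Also $\Prob(Z\le2)\ge e^{-2u}$, by \eqref{eq:hyp2} and $d_T\le d$.

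Apply Proposition~\ref{prop:freedman} with $b=2\eta$ and $v=8n\eta\bar f$. If $y=\E Z-2$ is positive, it gives $y^2\le4u(v+by)$, so $y\le2\sqrt{uv}+4ub$. As $u\eta\le1$, in all cases
\[
 M_n^T=\E Z\le10+6\sqrt{u\eta n\bar f}.
\]
By Lemma~\ref{lem:growth}, $M_j^T\le C(\sqrt{j/n}+\sqrt{u\eta j\bar f})$ for $j\le n$.

Now let $T$ be an independent sample of size $j$, so that $\E_T[j\bar f]=g_j$. For every $Y$ we have $d_T(x,Y)\ge\min\{\eta,d(x,T\cup Y)\}$, and hence $\E_TM_j^T\ge g_{2j}/2$. Jensen's inequality yields
\[
 g_{2j}\le C\bigl(\sqrt{j/n}+\sqrt{u\eta g_j}\bigr).
\]
Moreover, $g_1\le\eta$ and $g_{2j+1}\le\frac32g_{2j}$. So $g^*=\max_{j\le k}g_j$ satisfies $g^*\le\eta+C\sqrt{k/n}+C\sqrt{u\eta g^*}$. The last term is at most $g^*/2+C^2u\eta/2$, and the lemma follows.
\end{proof}

When one sample is larger than the other, nearest-neighbor distances also give an upper bound on the matching cost.

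\begin{lemma}\label{lem:tour}
For independent samples $A$ and $B$ of sizes $a<b$,
\[
 \E W^\eta(A,B)\le\frac{2a}{b-a}\sum_{j<a+b}\frac{g_j}j.
\]
\end{lemma}
\begin{proof}
Work in the metric $\min\{d,\eta\}$. Joining each of the $a+b$ points after the first to its nearest predecessor gives a spanning tree of expected length $\sum_{j<a+b}g_j/j$. A shortest tour is at most twice as long as this tree.

Condition on the multiset $A+B$ and fix a shortest tour. Set $\sigma_i=1$ if its $i$th point belongs to $A$, and $\sigma_i=-1$ otherwise. With coincident points ordered at random, all arrangements of these signs are equally likely. Read indices cyclically and put
\[
 f_i=\max_{0\le j\le a+b}\ \sum_{l=0}^{j-1}\sigma_{i-l}.
\]
The signs have negative sum, so $f_i=\max\{0,f_{i-1}+\sigma_i\}$. Send $f_i$ units of flow from point $i$ to point $i+1$. Each point of $A$ emits one unit, and each point of $B$ absorbs zero or one. Decomposing the flow into paths matches $A$ into $B$ at no greater cost.

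By the reflection principle, for $1\le l\le a$,
\[
 \Prob(f_i\ge l)=\binom{a+b}{a-l}\Big/\binom{a+b}{a}\le(a/b)^l.
\]
Thus every edge of the tour carries expected flow at most $a/(b-a)$.
\end{proof}

We now show that a small surplus makes the matching very cheap, except at sample sizes close to one of a few values $1/p_c$.

\begin{theorem}\label{thm:structure}
Assume \eqref{eq:hyp} with $u$ larger than an absolute constant, and put $z=u^{5/6}$. There are $\kappa\le Cu^{1/6}$ numbers $p_1,\dots,p_\kappa\in[0,1]$ with the following property. Let $1\le a<b\le k\le ne^{-6z}$ and $\varepsilon=(b-a)/k$. Then independent samples $A$ and $B$ of sizes $a$ and $b$ satisfy
\begin{equation}\label{eq:structure}
 \E\min\{1,W(A,B)\}\le\frac{Cu^3e^{-z}}{\varepsilon}
 +\sum_{c=1}^\kappa\min\bigl\{kp_c,\ e^{-\varepsilon^2kp_c/4}\bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
We may assume $n\ge e^{6z}$. Take $\eta=e^{-z}\le1/u$, and write $\Ball(x,r)$ for a closed ball. Call $x\in X$ \emph{heavy} if $D(\Ball(x,\eta))\ge e^{4z}/n$, and \emph{light} otherwise.

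\emph{Light points are rare.}
Let $j=\lfloor ne^{-4z}/2\rfloor\ge ne^{-4z}/4$. A sample of size $j$ misses the $\eta$-ball around a given light point with probability at least $1/2$. Hence $g_j/j\ge\eta D(\text{light})/2$. Lemma~\ref{lem:neighbor} gives $g_j\le Cu\eta$, so $D(\text{light})\le Cue^{4z}/n$. Therefore
\begin{equation}\label{eq:light}
 \Prob(A+B\text{ contains a light point})\le Cue^{-2z}.
\end{equation}

\emph{Heavy points form few clusters.}
Choose a maximal set of heavy points with pairwise distances greater than $4\eta$. Call them centers, and let $\kappa$ be their number. Their $2\eta$-balls are disjoint. Keep the $\lfloor\kappa/2\rfloor$ balls of least mass, so that their union $U$ has $D(U)\le1/2$. For each kept center $y$, the function $h_y(x)=\max\{0,2\eta-d(x,y)\}$ is $1$-Lipschitz. Thus $\OPT\le1$ implies
\begin{equation}\label{eq:tent}
 \Bigl|\sum_{x\in R}h_y(x)-\sum_{x\in S}h_y(x)\Bigr|\le1
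 \qquad\text{for every kept center }y.
\end{equation}

First replace $R$ by a Poisson process $\Pi$ of intensity $nD$. The conditions in \eqref{eq:tent} become independent. Generate the points in $\Ball(y,\eta)$ as an initial segment of an i.i.d.\ sequence, where the length of the segment is Poisson with mean at least $e^{4z}$. Condition on that sequence and on the points outside $\Ball(y,\eta)$. Each additional point increases the sum of $h_y$ by at least $\eta$, so at most $2/\eta+1\le3e^z$ lengths satisfy the condition for $y$. A Poisson variable of mean $\mu$ takes each value with probability at most $\mu^{-1/2}$. Each condition therefore has probability at most $3e^{-z}$.

Conditional on $|\Pi|=n$, the process $\Pi$ has the law of $R$. The number of points outside $U$ is Poisson with mean at least $n/2$ and is independent of the points in $U$. Also $\Prob(|\Pi|=n)\ge1/(e\sqrt n)$. Conditioning on $|\Pi|=n$ thus multiplies the probability of an event determined inside $U$ by at most $\sqrt{2/n}\cdot e\sqrt n<4$. We conclude that
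\[
 e^{-u}\le4(3e^{-z})^{\lfloor\kappa/2\rfloor},
\]
which gives $\kappa\le Cu/z=Cu^{1/6}$.

Join two heavy points if their distance is at most $4\eta$, and call the connected components \emph{clusters}. Every heavy point is equal or adjacent to a center, so there are at most $\kappa$ clusters. A path with the fewest edges between two vertices contains at most three vertices equal or adjacent to a given center. Each cluster therefore has diameter at most $12\kappa\eta$. Let $p_1,\dots,p_\kappa$ be the masses of the clusters, padded with zeros.

\emph{Clusters rarely overflow.}
Let $A_c$ and $B_c$ count the points of $A$ and $B$ in cluster $c$. Say that the cluster overflows if $A_c>B_c$. This has probability at most $\E A_c\le kp_c$. With $\theta=\sqrt{b/a}$, we also have
\begin{equation}\label{eq:overflow}
 \Prob(A_c>B_c)\le\E\,\theta^{A_c-B_c}
 \le e^{ap_c(\theta-1)+bp_c(1/\theta-1)}
 =e^{-p_c(\sqrt b-\sqrt a)^2}\le e^{-\varepsilon^2kp_c/4}.
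\end{equation}

\emph{Matching within clusters is cheap.}
Suppose that all points of $A+B$ are heavy and that no cluster overflows. In a matching attaining $W^\eta(A,B)$, keep the edges of length less than $\eta$; each lies within a cluster. Every other point of $A$ paid $\eta$. It can be rematched to an unused point of $B$ in its own cluster at cost at most $12\kappa\eta$. Hence $W(A,B)\le12\kappa W^\eta(A,B)$ on this event.

To apply Lemma~\ref{lem:tour}, split its sum at $j_0=ne^{-14u}$. Using $g_j\le\overline M_j$ and Lemma~\ref{lem:balanced} for $j\le j_0$, and Lemma~\ref{lem:neighbor} for larger $j$, we get
\[
 \sum_{j<2k}\frac{g_j}j
 \le Ce^{6u}\sum_{j\le j_0}\frac1{\sqrt{jn}}+Cu\eta\sum_{j_0<j\le n}\frac1j
 \le Ce^{-u}+Cu^2\eta\le Cu^2\eta.
\]
So $12\kappa\,\E W^\eta(A,B)\le Cu^3e^{-z}/\varepsilon$. Adding \eqref{eq:light} and the overflow probabilities proves \eqref{eq:structure}.
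\end{proof}

\section{Generating forecasts}\label{sec:algorithm}
\subsection{Following and combining forecasts}
A \emph{forecast at time $t$} is a multiset $P$ of $n$ points that contains $R_t$. The points of $P-R_t$ are its \emph{virtual servers}. For forecasts indexed by an integer interval $(a,b]$, define
\[
 \len(P_{(a,b]})=\|P_{a+1}-S\|+\sum_{t=a+2}^b\|P_t-P_{t-1}\|.
\]
The empty sequence has length zero. By the triangle inequality, passing to a subinterval cannot increase the length. If a sequence is cut into consecutive runs of lengths $L_1,\dots,L_m$, then returning to $S$ between runs shows that its length is at most
\begin{equation}\label{eq:concat}
 2(L_1+\dots+L_{m-1})+L_m.
\end{equation}

\begin{lemma}\label{lem:follow}
Suppose that a forecast $P_t$ is available after each request $r_t$. Compute an optimal perfect matching between the free servers and $P_t-R_{t-1}$, and assign $r_t$ to its partner. The total cost is at most $\len(P_{(0,n]})$.
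\end{lemma}
\begin{proof}
Put $P_0=S$. Let $F_t$ be the free servers after time $t$, and let $\Phi_t=W(F_t,P_t-R_t)$, so that $\Phi_0=0$. The matching computed at time $t$ costs at most $\Phi_{t-1}+\|P_t-P_{t-1}\|$. It also costs at least $\Phi_t$ plus the cost of assigning $r_t$. Sum over $t$.
\end{proof}

\begin{lemma}\label{lem:switch}
There is a deterministic online rule \SW\ that, given forecasts $A_t$ and $B_t$ for $t\in(a,b]$, selects $P_t\in\{A_t,B_t\}$ so that for every integer $\tau\in[a,b]$,
\[
 \len(P_{(a,b]})\le16\max\{\len(A_{(a,\tau]}),\len(B_{(\tau,b]})\}.
\]
\end{lemma}
\begin{proof}
The rule keeps a budget $\Lambda$ that runs through $0,\Delta,2\Delta,4\Delta,\dots$, and it starts in mode A. At time $t$ it repeats the following step until it selects a forecast.
\begin{itemize}
\item In mode A, select $A_t$ if $\len(A_{(a,t]})\le\Lambda$. Otherwise set $s=t-1$ and enter mode B.
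\item In mode B, select $B_t$ if $\len(B_{(s,t]})\le\Lambda$. Otherwise move to the next budget and enter mode A.
\end{itemize}
Let $L$ be the maximum in the statement. Once $\Lambda\ge L$, mode B can be entered only with $s\ge\tau$, and then its test always succeeds. Since $L=0$ or $L\ge\Delta$, the last budget is at most $2L$, and the budgets used sum to at most $4L$. Each budget $\Lambda$ produces at most two runs, each of length at most $\Lambda$. Now apply \eqref{eq:concat}.
\end{proof}

\subsection{The algorithm}
Let $K$ be the largest power of two not exceeding $n$. Put $k_0=n$ and $k_j=\lfloor K/2^j\rfloor$ for $j\ge1$. \emph{Phase $j$} is the time interval $(n-k_j,n-k_{j+1}]$. For $i\ge0$, \emph{stage $i$} is the union of the phases $j$ with $i^2\le j<(i+1)^2$. Set
\[
 \ell_i=k_{i^2},\qquad\tau_i=n-\ell_i,\qquad w_i=2i+2,
\]
so that stage $i$ is $(\tau_i,\tau_{i+1}]$. The sum of $1/(n-t+1)$ is at most $\ln4$ over phase $0$ and at most $1$ over any other phase. Hence
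\begin{equation}\label{eq:harmonic}
 \sum_{t\text{ in stage }i}\frac1{n-t+1}\le w_i.
\end{equation}

For a multiset $A$ with $|A|\le n$, let $\comp(A)$ consist of $A$ and the servers left over by an optimal matching of $A$ into $S$. Then $\|\comp(A)-S\|=W(A,S)$.

Let $P$ be a forecast and $V$ a submultiset of its virtual servers. To \emph{run from $(P,V)$} means to feed the subsequent requests to a new copy of \RM\ with servers $V$. At each step, the chosen virtual server is replaced in the forecast by the request. The forecast thus moves by the cost of the virtual assignment. We define three sequences in this way.

\paragraph{Cautious forecasts $A_t$.}
In stage $i$, run from $\comp(R_{\tau_i})$, using all its virtual servers.

\paragraph{Partial replay $B_t$.}
If $i\ge1$ and $\ell_{i+1}\ge4$, put $m_i=\ell_{i+1}/4$, and let $V_i$ consist of the last $\ell_i-2m_i$ requests before stage $i$. In stage $i$, run from $(\comp(R_{\tau_i}+V_i),V_i)$. The stage has only $\ell_i-4m_i$ requests, so $V_i$ is large enough. In all other stages, set $B_t=A_t$.

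\paragraph{Full replay $H_t$.}
For $j\ge1$, let $U_j$ consist of the last $k_j$ requests before phase $j$. In phase $j$, run from $(R_{n-k_j}+U_j,U_j)$. In phase $0$, set $H_t=A_t$.

\medskip
Both replays have enough past requests because $k_1\le n/2$. Algorithm~\ref{alg:main} combines the three sequences. With ties broken by fixed rules, it is deterministic.

\begin{algorithm}[ht]
\caption{Deterministic online metric matching by replaying past requests}\label{alg:main}
\begin{algorithmic}[1]
\For{$t=1,\dots,n$}
 \State Observe $r_t$ and compute $A_t$, $B_t$, and $H_t$.
 \State Select $G_t\in\{A_t,B_t\}$ by a copy of \SW\ that is restarted in each stage.
 \State Select $P_t\in\{G_t,H_t\}$ by a single copy of \SW\ on $(0,n]$, with $G$ as its first input.
 \State Assign $r_t$ by following $P_t$ as in Lemma~\ref{lem:follow}.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{The cost of the forecasts}
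Let $\alpha_i$ and $\beta_i$ be the lengths of the sequences $A$ and $B$ on stage $i$. Quantities attached to empty stages or phases are zero. The expectation bounds in this subsection hold for all exchangeable requests, and the other bounds hold for every request sequence.

\paragraph{Cautious forecasts.}
The starting forecast of a stage is within $W(R_{\tau_i},S)\le\OPT$ of $S$, and hence within $2\,\OPT$ of $R$. Its virtual servers can therefore be matched to all future requests at cost at most $2\,\OPT$. Let $\varphi_t$ be the charge of $r_t$ in this run. Lemma~\ref{lem:rm} gives
\begin{equation}\label{eq:cautious}
\begin{gathered}
 \alpha_i\le\OPT+2\sum_{t\text{ in stage }i}\varphi_t,\qquad0\le\varphi_t\le2\,\OPT,\\
 \E[\varphi_t\mid R,r_1,\dots,r_{t-1}]\le\frac{2\,\OPT}{n-t+1}.
\end{gathered}
\end{equation}

\paragraph{Partial replay.}
Suppose $i\ge1$ and $\ell_{i+1}\ge4$. Let $Q_i^-$ and $Q_i^+$ consist of the first $\ell_i-3m_i$ and the first $\ell_i-m_i$ requests after time $\tau_i$, respectively. By \eqref{eq:triangle},
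\[
 W(R_{\tau_i}+V_i,S)\le W(R_{\tau_i}+V_i,R)+\OPT\le W(V_i,Q_i^+)+\OPT.
\]
Let $Z_i$ be the cost of the virtual assignments in this run, and put $\zeta_i=W(V_i,Q_i^+)+Z_i$. Apply Lemma~\ref{lem:rm} with $Q=Q_i^-$. At least $m_i$ requests of $Q_i^-$ remain throughout the stage, so
\begin{equation}\label{eq:partial}
 \beta_i\le\OPT+\zeta_i,\qquad
 \E[Z_i\mid V_i,Q_i^-]\le\frac{2\ell_i}{m_i}\,W(Q_i^-,V_i).
\end{equation}
Since $\ell_{i-1}\ge2\ell_i$ and $\ell_{i+2}\le m_i$, the variable $\zeta_i$ depends only on the requests in stages $i-1$, $i$, and $i+1$.

\paragraph{Full replay.}
The starting forecast of phase $j\ge1$ is at distance $Y_j=W(U_j,R-R_{n-k_j})$ from $R$. Let $\xi_j$ be $Y_j$ plus the cost of the virtual assignments in this phase. By Lemma~\ref{lem:rm},
\begin{equation}\label{eq:full}
 \E[\xi_j\mid Y_j]\le3Y_j,\qquad\E Y_j=M_{k_j},
\end{equation}
where $M_k$ refers to the request sequence.

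\begin{lemma}\label{lem:pathwise}
For every request sequence and every integer $I\ge1$,
\begin{equation}\label{eq:pathwise}
 \ALG\le C\Bigl(\OPT+\sum_{i<I}\min\{\alpha_i,\beta_i\}+\sum_{j\ge I^2}\xi_j\Bigr).
\end{equation}
In particular, $\ALG\le Cn\,\OPT$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:switch} with $\tau$ at either end of stage $i$. The length of $G$ on that stage is at most $16\min\{\alpha_i,\beta_i\}$. By \eqref{eq:concat},
\[
 \len(G_{(0,\tau_I]})\le32\sum_{i<I}\min\{\alpha_i,\beta_i\}.
\]
Passing through $R$ before and after each phase gives $\len(H_{(\tau_I,n]})\le\OPT+2\sum_{j\ge I^2}\xi_j$. Lemma~\ref{lem:switch} with $\tau=\tau_I$ and Lemma~\ref{lem:follow} now prove \eqref{eq:pathwise}. For the last claim, take $I$ with $\ell_I=0$ and use \eqref{eq:cautious}.
\end{proof}

\section{Competitive analysis}
The index $I$ in Lemma~\ref{lem:pathwise} plays no role in the algorithm, so we may choose it separately for each guarantee. We treat the expected cost first.

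\begin{lemma}\label{lem:mean}
Let $I\ge1$, and suppose that $r_1,\dots,r_n$ extends to an exchangeable sequence of length $n+\ell_I$. Then $\E[\ALG]\le CI^2\,\E[\OPT]$.
\end{lemma}
\begin{proof}
By \eqref{eq:harmonic} and \eqref{eq:cautious}, $\E\alpha_i\le(1+4w_i)\E[\OPT]$. These bounds sum to at most $9I^2\E[\OPT]$ over $i<I$. By \eqref{eq:full} and Lemma~\ref{lem:growth},
\[
 \sum_{j\ge I^2}\E\xi_j\le3\sum_{j\ge I^2}M_{k_j}\le CM_{\ell_I}.
\]
Form $R'$ by replacing the last $\ell_I$ requests with the $\ell_I$ additional points. Then $R'$ has the law of $R$, so $M_{\ell_I}=\E\|R-R'\|\le2\E[\OPT]$. Substitute these bounds in \eqref{eq:pathwise}.
\end{proof}

For the tail, we apply Section~\ref{sec:samples} at the scale of a low quantile of $\OPT$.

\begin{theorem}\label{thm:tail}
There is an absolute constant $u_0\ge3$ such that, for i.i.d.\ requests and every $u\ge u_0$,
\[
 \Prob\Bigl(\ALG>\frac{Cu}{\ln u}\,\OPT\Bigr)\le4e^{-u}.
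\]
\end{theorem}
\begin{proof}
Consider the least $a\ge\Delta$ with $\Prob(\OPT\le a)\ge e^{-u}$, and choose the unit of distance so that $a=1$. Then \eqref{eq:hyp} holds. As a positive optimum is at least $\Delta$, we also have
\begin{equation}\label{eq:bad1}
 \Prob(0<\OPT<1)\le e^{-u}.
\end{equation}
Put $I=\lceil5\sqrt u\rceil$, $z=u^{5/6}$, and $\gamma=u^{2/3}$. Throughout, $u$ is sufficiently large.

\emph{The late phases.}
By \eqref{eq:full}, conditional Jensen's inequality, and \eqref{eq:truncate}, we have $\E\min\{1,\xi_j\}\le3\overline M_{k_j}$. Markov's inequality and Lemma~\ref{lem:balanced} give
\begin{equation}\label{eq:bad2}
 \Prob\Bigl(\sum_{j\ge I^2}\xi_j>1\Bigr)\le\sum_{j\ge I^2}\E\min\{1,\xi_j\}
 \le Ce^{6u}2^{-I^2/2}\le e^{-u}.
\end{equation}

\emph{Exceptional stages.}
Take $p_1,\dots,p_\kappa$ from Theorem~\ref{thm:structure}. Call a nonempty stage $i<I$ \emph{exceptional} if
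\[
 2^{i^2}<e^{6z},\qquad\text{or}\quad\ell_{i+1}<4,\qquad
 \text{or}\quad e^{-\gamma}\le\ell_ip_c\le e^\gamma\ \text{ for some }c.
\]
Call the other nonempty stages $i<I$ \emph{regular}. This classification is not random.

The \emph{weight} of a set of stages is the sum of their $w_i$. Stages $i<I$ whose values $i^2$ lie in an interval of length $y$ have total weight at most $y+3I$. The first condition therefore accounts for weight at most $9z+3I$, including stage $0$. The second holds for at most two nonempty stages, of total weight at most $4I$. Since $\ell_i=K2^{-i^2}$ in a nonempty stage $i\ge1$, the third accounts for additional weight at most $\kappa(3\gamma+3I)$. The exceptional stages thus have weight at most $Cu^{5/6}$.

\emph{Regular stages.}
In a regular stage, $\ell_i\le ne^{-6z}$ and
\[
 \varepsilon:=m_i/\ell_i=2^{-2i-3}\ge e^{-8\sqrt u}.
\]
Each of $(Q_i^-,V_i)$ and $(V_i,Q_i^+)$ is a pair of independent samples whose sizes differ by $m_i$. Apply Theorem~\ref{thm:structure} to both pairs with $k=\ell_i$. For every $c$, either $\ell_ip_c<e^{-\gamma}$ or $\varepsilon^2\ell_ip_c/4\ge\varepsilon^2e^\gamma/4\ge\gamma$. Each term of the sum in \eqref{eq:structure} is thus at most $e^{-\gamma}$. By \eqref{eq:partial} and conditional Jensen's inequality,
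\[
 \E\min\{1,\zeta_i\}\le\Bigl(1+\frac2\varepsilon\Bigr)
 \Bigl(\frac{Cu^3e^{-z}}\varepsilon+\kappa e^{-\gamma}\Bigr)\le e^{-\gamma/2}.
\]
Say that a regular stage \emph{fails} if $\zeta_i>1$. This has probability at most $e^{-\gamma/2}$. Failures of stages whose indices are congruent modulo $3$ depend on disjoint sets of requests, so they are mutually independent. Let $r=\lceil4u^{1/3}\rceil$. Among any $3r$ stages, some $r$ have congruent indices. A union bound gives
\begin{equation}\label{eq:bad3}
 \Prob(\text{at least $3r$ stages fail})\le2^Ie^{-\gamma r/2}\le e^{-u}.
\end{equation}
Outside this event, the failing stages have weight at most $6rI$. The exceptional and failing stages together then have weight at most $\mu=C_1u^{5/6}$, for an absolute constant $C_1$.

\emph{Paying for exceptional and failing stages.}
The set of failing stages is correlated with the charges $\varphi_t$, so we bound the charges on all sets of weight at most $\mu$ at once. Fix such a set $\mathcal B\subseteq\{0,\dots,I-1\}$, and condition on a multiset $R$ with $\OPT>0$. Put $\psi_t=\varphi_t/(2\,\OPT)\in[0,1]$ and $\theta=u^{1/7}$. By convexity and \eqref{eq:cautious},
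\[
 \E[\theta^{\psi_t}\mid R,r_1,\dots,r_{t-1}]\le1+\frac{\theta-1}{n-t+1}
 \le\exp\Bigl(\frac\theta{n-t+1}\Bigr).
\]
Let $\Psi_{\mathcal B}$ be the sum of $\psi_t$ over all times in the stages of $\mathcal B$. Iterating this bound and using \eqref{eq:harmonic} gives $\E[\theta^{\Psi_{\mathcal B}}\mid R]\le e^{\theta\mu}$. Now $\theta\mu=C_1u^{41/42}$ and $\theta^{14u/\ln u}=e^{2u}$. Therefore
\begin{equation}\label{eq:bad4}
 \Prob\Bigl(\OPT>0\text{ and }\Psi_{\mathcal B}>\frac{14u}{\ln u}\text{ for some such }\mathcal B\Bigr)
 \le2^Ie^{\theta\mu-2u}\le e^{-u}.
\end{equation}

Suppose that none of the events in \eqref{eq:bad1}--\eqref{eq:bad4} occurs. If $\OPT=0$, then $\ALG=0$ by Lemma~\ref{lem:pathwise}. Otherwise $\OPT\ge1$. In \eqref{eq:pathwise}, the late phases then contribute at most $\OPT$. Each regular stage that does not fail has $\beta_i\le2\,\OPT$. By \eqref{eq:cautious}, the sum of $\alpha_i$ over the other stages $i<I$ is at most $(I+56u/\ln u)\,\OPT$. Hence $\ALG\le(Cu/\ln u)\,\OPT$.
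\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:mean} with $I=1$ gives \eqref{eq:main-mean}, and Lemma~\ref{lem:pathwise} gives the worst-case bound. For \eqref{eq:main-tail}, apply Theorem~\ref{thm:tail} with $u=u_0+\lambda\ln\lambda$. Then $4e^{-u}\le\lambda^{-\lambda}$. Also $u\ge\lambda$, so $u/\ln u\le u_0+\lambda\le C\lambda$. The reduction in Section~\ref{sec:model} extends all three bounds to arbitrary metric spaces.
\end{proof}

For the lower bound, we let random requests imitate the adversary of \cite{KP93,KMV94}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take points $x_0,\dots,x_m$ at mutual distance $1$ and a point $y$ at distance $m$ from each of them. These are the leaves of a weighted star. Put one server at each of $x_1,\dots,x_m$ and $n-m$ servers at $y$. Let $D$ give mass $1-m/n$ to $y$ and spread the rest evenly over $x_0,\dots,x_m$. Call a request \emph{local} if it is not at $y$. There are exactly $m$ local requests with probability
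\[
 \binom nm\Bigl(\frac mn\Bigr)^m\Bigl(1-\frac mn\Bigr)^{n-m}\ge e^{-m}.
\]
Condition on this event, on the arrival times of the local requests, and on the algorithm's random choices. Define one sequence of local requests recursively. The first is $x_0$. Each later one is the first point among $x_1,\dots,x_m$ that has not been requested and whose server has been used. If there is no such point, take the first unrequested one. This sequence occurs with conditional probability $(m+1)^{-m}$, and it has $\OPT=1$.

If the algorithm uses an edge between $y$ and some $x_i$, then $\ALG\ge m$. Otherwise, before the $j$th local request with $j\ge2$, it has used $j-1$ of the servers at $x_1,\dots,x_m$, while only $j-2$ of these points have been requested. Every local request therefore arrives at a point with no free server, and again $\ALG\ge m$. Finally, $e^{-m}(m+1)^{-m}\ge(6m)^{-m}$.
\end{proof}

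With randomization, our guarantees can be added to any other algorithm at an arbitrarily small loss in its expected cost.

\begin{proposition}\label{prop:combine}
Let $\mathcal A$ be an online algorithm and let $0<\varepsilon\le1$. There is a randomized online algorithm whose expected cost on every input is at most $1+\varepsilon$ times that of $\mathcal A$, and whose cost never exceeds $8e^{4/\varepsilon}$ times that of the algorithm in Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
An online algorithm with free servers $F_t$ defines forecasts $R_t+F_t$, whose length equals its cost. Condition on the random choices of $\mathcal A$. Let $L_t$ and $L'_t$ be the costs up to time $t$ of $\mathcal A$ and of our algorithm. Put $b=e^{4/\varepsilon}$, draw $U$ uniformly from $[0,1)$, and set $\Lambda_j=b^{j+U}$ for $j\in\mathbb Z$.

While $\min\{L_t,L'_t\}=0$, use the forecast $S$. Afterwards, let $j_t$ be the least $j$ with $\min\{L_t,L'_t\}\le\Lambda_j$. Use the forecast of $\mathcal A$ if $L_t\le\Lambda_{j_t}$, and ours otherwise. Follow these forecasts by Lemma~\ref{lem:follow}, which holds in any metric space.

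The cost is zero if $\min\{L_n,L'_n\}=0$. Otherwise each level $j$ produces at most two runs, each of length at most $\Lambda_j$. By \eqref{eq:concat}, the cost is at most $4\sum_{j\le j_n}\Lambda_j\le8bL'_n$. If a level with $\Lambda_j\ge L_n$ is used, then it is the last level and consists of one run of $\mathcal A$. So the cost is also at most $L_n+4\sum_{\Lambda_j<L_n}\Lambda_j$. The expectation of this last sum is $\int_{-\infty}^{\log_bL_n}b^x\,dx=\varepsilon L_n/4$.
\end{proof}

\section{Comparison with random-order arrivals}
Suppose that an adversary fixes a multiset of $N\ge n$ points and that the requests are the first $n$ points of a uniformly random ordering. The case $N=n$ is the random-order model, and unknown i.i.d.\ arrivals arise as $N\to\infty$. The next theorem locates the transition from a logarithmic ratio to a constant one.

\begin{theorem}\label{thm:population}
For all $N\ge n$, the best possible bound on $\E[\ALG]/\E[\OPT]$ in this model is
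\[
 \Theta\Bigl(1+\log\frac N{N-n+1}\Bigr).
\]
The algorithm of Theorem~\ref{thm:main} attains it without knowing $N$, and the lower bound holds for randomized algorithms.
\end{theorem}
\begin{proof}
Let $I\ge1$ be least with $\ell_I\le N-n$. If $I\ge2$, then
\[
 N-n+1\le\ell_{I-1}\le n2^{-(I-1)^2}.
\]
Thus $I^2\le C(1+\log\frac N{N-n+1})$, and Lemma~\ref{lem:mean} gives the upper bound.

For $N=n$, the $\Omega(\log n)$ lower bound is due to \cite{Rag16}. For $m=N-n\ge1$, let the population consist of $N$ points at mutual distance $1$, and put servers at $n$ of them. Then $0<\E[\OPT]\le m$. After $t$ arrivals there are $N-t$ unseen points and $n-t$ free servers, so at least $m$ unseen points have no free server. Every online algorithm therefore satisfies
\[
 \E[\ALG]\ge\sum_{t=0}^{n-1}\frac m{N-t}\ge m\ln\frac{N+1}{m+1}.
\]
Together with $\ALG\ge\OPT$, this proves the lower bound.
\end{proof}

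\begin{thebibliography}{ACEPS23}
\small
\bibitem[ACEPS23]{ACEPS23} A.~Antoniadis, C.~Coester, M.~Eli\'a\v s, A.~Polak, and B.~Simon. Online metric algorithms with untrusted predictions. \emph{ACM Trans. Algorithms}, 2023. arXiv:2003.02144.
\bibitem[BBGN14]{BBGN14} N.~Bansal, N.~Buchbinder, A.~Gupta, and J.~Naor. A randomized $O(\log^2k)$-competitive algorithm for metric bipartite matching. \emph{Algorithmica}, 68:390--403, 2014.
\bibitem[BGJ+26]{BGJ26} N.~Bansal, S.~Gollapudi, P.~Jabbarzade, D.~Panigrahi, M.~Purohit, and M.~Roghani. A constant-competitive algorithm for stochastic online metric matching. arXiv:2612.12210, 2026.
\bibitem[Bol86]{Bol86} B.~Bollob\'as. \emph{Combinatorics}. Cambridge University Press, 1986.
\bibitem[FK26]{FK26} C.~Fan and M.~Kang. Constant competitive ratios for stochastic online metric matching. arXiv:2611.40856, 2026.
\bibitem[FMV26]{FMV26} J.~Fakcharoenphol, P.~Manurangsi, and P.~Vajanopath. $O(1)$-competitive stochastic online metric matching in general metrics. arXiv:2611.39159, 2026.
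\bibitem[Fre75]{Fre75} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118, 1975.
\bibitem[GGLS08]{GGLS08} N.~Garg, A.~Gupta, S.~Leonardi, and P.~Sankowski. Stochastic analyses for online combinatorial optimization problems. In \emph{SODA}, 2008.
\bibitem[GGPW19]{GGPW19} A.~Gupta, G.~Guruganesh, B.~Peng, and D.~Wajc. Stochastic online metric matching. In \emph{ICALP}, 67:1--67:14, 2019.
\bibitem[Har26]{Har26} T.~Harada. Online metric matching with unknown i.i.d.\ arrivals. arXiv:2611.04275, 2026.
\bibitem[Kle70]{Kle70} D.~J. Kleitman. On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors. \emph{Adv. Math.}, 5:155--157, 1970.
\bibitem[KMV94]{KMV94} S.~Khuller, S.~G. Mitchell, and V.~V. Vazirani. On-line algorithms for weighted bipartite matching and stable marriages. \emph{Theoret. Comput. Sci.}, 127:255--267, 1994.
\bibitem[KP93]{KP93} B.~Kalyanasundaram and K.~Pruhs. Online weighted matching. \emph{J. Algorithms}, 14:478--488, 1993.
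\bibitem[KRT96]{KRT96} M.-Y. Kao, J.~H. Reif, and S.~R. Tate. Searching in an unknown environment: An optimal randomized algorithm for the cow-path problem. \emph{Inform. and Comput.}, 131:63--79, 1996.
\bibitem[MNP06]{MNP06} A.~Meyerson, A.~Nanavati, and L.~Poplawski. Randomized online algorithms for minimum metric bipartite matching. In \emph{SODA}, 954--959, 2006.
\bibitem[PY91]{PY91} C.~H. Papadimitriou and M.~Yannakakis. Shortest paths without a map. \emph{Theoret. Comput. Sci.}, 84:127--150, 1991.
\bibitem[Rag16]{Rag16} S.~Raghvendra. A robust and optimal online algorithm for minimum metric bipartite matching. In \emph{APPROX/RANDOM}, 18:1--18:16, 2016.
\bibitem[YY26a]{YY26a} M.~Yang and S.~H. Yu. Online metric matching: Beyond the worst case. \emph{Oper. Res.}, 74:130--140, 2026.
\bibitem[YY26b]{YY26b} M.~Yang and S.~H. Yu. A sharp finite-sample matching inequality with applications to stochastic online metric matching. arXiv:2612.45832, 2026.
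\end{thebibliography}

\appendix
\section{Growth of matching costs for exchangeable samples}\label{app:growth}
\begin{proof}[Proof of Lemma~\ref{lem:growth}]
It suffices to prove the bound conditional on the multiset of the $2m$ points. Let $\nu$ be the uniform distribution on this multiset and put $v_i=\delta_{x_i}-\nu$, so that $\sum_{i\le2m}v_i=0$. With independent uniform signs $\sigma_i$, define
\[
 \rho_k=\E\Bigl\|\sum_{i\le k}\sigma_iv_i\Bigr\|.
\]
By Jensen's inequality, $\rho_k$ is nondecreasing. Randomly swapping $x_i$ and $x_{k+i}$ for each $i\le k$ shows that $M_k\le2\rho_k$.

For $k\le m$, the conditional mean of $\sum_{i\le m}v_i$ given $x_1,\dots,x_k$ is $\frac m{2m-k}\sum_{i\le k}v_i$. Hence
\[
 \E\Bigl\|\sum_{i\le k}v_i\Bigr\|\le2\,\E\Bigl\|\sum_{i\le m}v_i\Bigr\|=M_m.
\]
Separating the terms with positive and negative signs gives $\rho_m\le2M_m$. It remains to prove that $\rho_k\le20\sqrt{k/m}\,\rho_m$.

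Let $k\le p\le m$ and $q=\lfloor m/p\rfloor\ge m/(2p)$. Split the first $pq$ indices into $q$ blocks of size $p$, and match the first block optimally to each other block. For $g\le p$, let group $g$ consist of index $g$ and its $q-1$ partners. Let $\bar v_g$ be the average of $v_i$ over this group. The groups do not depend on the signs, and
\[
 \E\sum_{g\le p}\|v_g-\bar v_g\|\le M_p\le2\rho_p.
\]
For an independent uniform $k$-element subset $J$ of $\{1,\dots,p\}$, we obtain
\[
 \rho_k=\E\Bigl\|\sum_{g\in J}\sigma_gv_g\Bigr\|
 \le\frac{2k}p\rho_p+\E\Bigl\|\sum_{g\in J}\sigma_g\bar v_g\Bigr\|
 \le\frac{2k}p\rho_p+\E\Bigl\|\sum_{g\le p}\sigma_g\bar v_g\Bigr\|.
\]

Let $s_g$ be the sum of the signs in group $g$. Given the points and all the $s_g$, the mean of $\sum_{i\le m}\sigma_iv_i$ is $\sum_gs_g\bar v_g$. Given the points, the $s_g$ are independent and symmetric, and H\"older's inequality gives $\E|s_g|\ge(\E s_g^2)^{3/2}/(\E s_g^4)^{1/2}\ge\sqrt{q/3}$. Applying Jensen's inequality twice, the second time over the magnitudes $|s_g|$, yields
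\[
 \rho_m\ge\E\Bigl\|\sum_gs_g\bar v_g\Bigr\|\ge\sqrt{q/3}\ \E\Bigl\|\sum_g\sigma_g\bar v_g\Bigr\|.
\]
Consequently,
\begin{equation}\label{eq:recursion}
 \rho_k\le\frac{2k}p\rho_p+\sqrt{6p/m}\,\rho_m.
\end{equation}

We finish by downward induction on $k$. If $16k>m$, the claim follows from $\rho_k\le\rho_m$. Otherwise, take $p=16k$ in \eqref{eq:recursion} and apply the claim to $p$. This gives $\rho_k\le(10+\sqrt{96})\sqrt{k/m}\,\rho_m\le20\sqrt{k/m}\,\rho_m$.
\end{proof}

\end{document}
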